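# On the Large-Momentum Correlations of a Bose System with Singular Repulsion at Arbitrary Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a Bose system whose pair potential has the core $r^{-m}$, $m\ge5$, is studied in the thermodynamic limit at arbitrary density. The Lennard-Jones potential is included. The static structure factor is proved to oscillate about unity with the amplitude $\exp[-(\Gamma+o(1))k^{1-2/m}]$. The constant $\Gamma$ is explicit and equals its two-body value. Explicit bounds on the same scale are found for the momentum distribution. The derivation continues an exact in-medium Schrödinger equation to complex particle separations. It needs neither a closure relation nor a condensate.

## I. INTRODUCTION

The Bogoliubov model [1] does not describe the correlations created by a singular repulsive core. Cherny and Shanenko [2] included them by means of in-medium pair wave functions. Assuming a small depletion, the superposition approximation and a closure relation, they obtained for the pair distribution and the occupation numbers

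$$g(r)\to\varphi_0^2(r),\qquad n(k)/\rho^2\to\widetilde\psi_0^{\,2}(k)\qquad(\rho\to0). \tag{1}$$

Here $\rho$ is the density and $\varphi_0=1+\psi_0$ is the zero-energy scattering solution. They also argued that the two-body equation takes over at small separations, or large momenta, at any density [2,3].

The dilute gas has since been treated rigorously. Its energy is known to the Lee–Huang–Yang order [4], and a recent preprint derives the momentum distribution of hard spheres on the healing scale [5]. These results do not reach $k\to\infty$ at fixed density. For that regime there are Tan's power laws for zero-range forces [6] and the two-body arguments of Amado and Woloshyn [7]. The work closest to the present one is that of Bazak, Valiente and Barnea [8], who assume short-range factorization and compare the resulting structure factor with data on liquid helium.

For the core $r^{-m}$, factorization at real $r$ does not determine the large-$k$ behaviour. The function $\varphi_0$ vanishes to infinite order at the origin. Its Fourier tail lies beyond all orders in $1/k$ and comes from complex separations, where clusters of three or more particles might dominate. This Letter proves that for the structure factor they do not: the decay rate implied by (1) is exact at every density. I know of no earlier proof of this, even for a dilute gas.

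The tools are Agmon's weighted estimates [9] and Hunziker's complex distortion [10]. Related changes of variables have been used to prove analyticity of electronic densities [11]. The role of the complex turning point goes back to Landau [12]. The new ingredient is a weighted estimate on complex contours that is sharp and uniform in the particle number.

Section II states the result and gives bounds at real separations. Section III continues them to complex separations. The large-momentum limit is taken in Section IV.

## II. THE GROUND STATE IN TERMS OF TAGGED PARTICLES

Consider $N$ spinless bosons on a torus of side $L$, with $\hbar$ and the mass equal to one. They interact through the periodization of

$$\Phi(r)=r^{-m}+\Phi_1(r),\qquad m\ge5, \tag{2}$$

where $\Phi_1$ is a finite real linear combination of powers $r^{-m'}$ with $3<m'<m$. The coefficient of the core fixes the unit of length. The ground state $\Psi_N$, of energy $E_N$, is unique and positive. It is also the ground state without any symmetry restriction.

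Let $\nu$ be the probability distribution of the momentum of one particle. Let $4\pi\rho r^2g(r)\,dr$ be $N-1$ times the distribution of the distance between two given particles. By a *thermodynamic limit* I mean a limit of these two measures along a sequence with $L\to\infty$ and $N/L^3\to\rho$. The bounds below show that such limits exist.

Since the system may be a crystal with Bragg peaks, the orientation-averaged structure factor is taken at a fixed, arbitrarily fine resolution $1/R$:

$$S_R(k)-1=4\pi\rho\int_0^\infty e^{-r^2/R^2}\,\frac{\sin kr}{kr}\,[g(r)-1]\,r^2dr. \tag{3}$$

Put

$$\alpha=1-\frac2m,\qquad \beta=\frac m2-1,\qquad A(z)=\frac{z^{-\beta}}{\beta},\qquad \Gamma=\frac{2^{2/m}}{\alpha}\sin\frac\pi m. \tag{4}$$

**Theorem.** *Let $0<\rho<\infty$. In every thermodynamic limit, for all $R>0$, $\epsilon_0>0$ and either sign,*

$$\lim_{K\to\infty}K^{-\alpha}\ln\max_{K\le k\le(1+\epsilon_0)K}\bigl[\pm(S_R(k)-1)\bigr]=-\Gamma. \tag{5}$$

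*Moreover, with $\gamma=1/\sqrt2$ for $m\ge8$ and $\gamma=1/2$ otherwise,*

$$-2^\alpha\Gamma\le\limsup_{K\to\infty}K^{-\alpha}\ln\nu(|p|>K)\le-(2\gamma)^\alpha\Gamma. \tag{6}$$

For comparison, $\ln\varphi_0\sim-A(r)$ at small $r$. The saddle point at $\arg r=\pi/m$ gives the rates $\Gamma$ and $2^\alpha\Gamma$ for the two formulas (1).

Below, $c$ and $C$ are positive constants independent of $N$ and $L$, and $L$ is large.

**The in-medium equation.** Tag $j=1$ or $2$ particles, with positions $x$ or $x,y$. Let $X$ denote the remaining particles (the spectators), and let $Z$ be the whole configuration. Put $u=\Psi_N(Z)/\Psi_{N-j}(X)$. Integrals over $Z$ carry the weight $\Psi_{N-j}^2(X)$, and $\nabla$ acts on all $3N$ variables.

Let $r_a$ run over all pair distances involving a tagged particle, images included, and let $r=\operatorname{dist}(x,y)$. Let $\Phi^\sharp$ be the sum of the absolute values of the terms of $\Phi$. Define

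$$U=\sum_a\Phi(r_a),\qquad V=\sum_ar_a^{-m},\qquad V_1=\sum_a\Phi^\sharp(r_a)-V,\qquad d=V^{-1/m}.$$

The ground-state substitution gives the exact equation

$$\int\Bigl[\tfrac12\nabla v\cdot\nabla u+(U-\mu)\,v\,u\Bigr]=0,\qquad \mu=E_N-E_{N-j}, \tag{7}$$

for all $v$ with $\int(|\nabla v|^2+(V+1)|v|^2)<\infty$. Since $\sum_a(d/r_a)^m=1$,

$$\nabla d=\sum_a(d/r_a)^{m+1}\nabla r_a,\qquad|\nabla d|\le\sqrt2,\qquad\|\nabla^2d\|\le C/d. \tag{8}$$

**Stability.** First, $E_n-E_{n-1}\le C$ for $n\le N$. To see this, multiply $\Psi_{n-1}(X)$ by a function of $\operatorname{dist}(x,X)$ that rises linearly from $0$ at $l$ to $1$ at $2l$. Fix $l$ so that $N$ balls of radius $2l$ fill at most half the torus. The excess energy is then at most $2l^{-2}+2NL^{-3}\int_{|x|>l}|\Phi|$.

Second, for every $\epsilon>0$,

$$\int V_1|v|^2\le\epsilon\int\bigl(|\nabla v|^2+V|v|^2\bigr)+C_\epsilon\int|v|^2. \tag{9}$$

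The proof is a superstability argument in the manner of Ruelle [13]. Let $m_0$ be the smallest exponent in $\Phi$, and let $w$ be the periodization of $(1+|x|)^{-m_0}$. Then $V_1\le\epsilon V+C_\epsilon(1+\sum w)$, where the sum is over tagged–spectator pairs. It therefore suffices to show, for the $n$-particle Hamiltonian and every $B>0$, that

$$H_n-B\sum_iw(x_i-x)\ge E_n-C_B.$$

This follows if the density in the ground state of the left side is locally bounded by $C_B$.

The trial function above also applies to that operator. Test its analogue of (7) with $fu$, where $f(x_1)=e^{-|x_1-x_0|}$. This gives

$$\Bigl\langle\sum_{i\ne i'}f(x_i)\Phi_{ii'}\Bigr\rangle\le C_B\Bigl\langle\sum_if(x_i)\Bigr\rangle.$$

Divide the torus into cubes of small side $l$, with occupations $n_Q$. Choose $x_0$ among the cube centres so as to maximize $\Sigma=\sum_Qf(Q)\langle n_Q^2\rangle$. Pairs in one cube repel with strength at least $cl^{-m}$. The attraction is at most $Cl^{-3}\Sigma$, by $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$ and maximality. Hence

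$$(cl^{-m}-Cl^{-3})\,\Sigma\le C_{l,B}\sqrt\Sigma.$$

For small $l$ this bounds $\Sigma$ and proves (9).

Taking $v=u$ in (7) now gives $|\mu|+\int(|\nabla u|^2+Vu^2)\le C$. In particular $(N-1)\langle r^{-m}\rangle\le C$. Set $\Xi=0$ for $j=1$ and $\Xi=-r+\frac12\ln N$ for $j=2$. Then $\int e^{2\Xi}u^2\le C$ in both cases.

**Upper bound near collisions.** For $0<\epsilon\le1$, the function $v=e^{(1-\epsilon)A(d)+\Xi}u$ obeys

$$\int\bigl(|\nabla v|^2+(V+V_1+1)v^2\bigr)\le C_\epsilon. \tag{10}$$

Indeed, truncate $A$ at a large value and call the exponent $\Theta$. Equation (7) gives

$$\int\Bigl[\tfrac12|\nabla v|^2+\bigl(U-\mu-\tfrac12|\nabla\Theta|^2\bigr)v^2\Bigr]=0.$$

By (8), $\frac12|\nabla\Theta|^2\le((1-\epsilon)\sqrt V+1)^2$. Hence, by (9), $\int(|\nabla v|^2+Vv^2)\le C_\epsilon\int v^2$. The region of large $V$ is absorbed on the left, and elsewhere $v^2\le C_\epsilon e^{2\Xi}u^2$. Removing the truncation proves (10).

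**Lower bound near collisions.** Take $j=2$, and describe the pair by $r$, its direction $\omega$ and its midpoint $\bar x$. Put $\hat u=L^3u$. Let $\langle\cdot\rangle$ and $\|\cdot\|$ now refer to the probability measure on $(\omega,\bar x,X)$ that is uniform in $\omega,\bar x$ and has weight $\Psi_{N-2}^2$. Then $\|\hat u(r)\|^2=g(r)(1+o(1))$ as $L\to\infty$.

Let $D$ be the distance from $\bar x$ to the nearest spectator. I claim that for some $\delta_1>0$ and every $\epsilon>0$,

$$\|1_{D\ge\delta_1}\hat u(r)\|\ge c_\epsilon e^{-(1+\epsilon)A(r)},\qquad r\le\delta_1. \tag{11}$$

Three facts locate an isolated pair:

- At most $6L^3/(\pi R_0^3)$ particles have no neighbour within a distance $R_0$.
- The mean fraction with a neighbour within $\delta_0$ is at most $C\delta_0^m$.
- A particle is the nearest neighbour of at most 12 others.

Fix $R_0$ large and $\delta_0$ small. With probability at least $1/2$, the nearest neighbour $y$ of $x$ is within $R_0$, and no particle is within $\delta_0$ of $y$. The parallelogram law then gives $D^2\ge r^2/4+\delta_0^2/2$. Thus $D\ge r/2+2\delta_1$ for a fixed $\delta_1\le\delta_0$.

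Write $\frac12|\nabla v|^2=|\partial_rv|^2+|\nabla_\perp v|^2$, where

$$|\nabla_\perp v|^2=r^{-2}|\nabla_\omega v|^2+\tfrac14|\nabla_{\bar x}v|^2+\tfrac12|\nabla_Xv|^2.$$

Put $\mathcal K_r[v]=\langle|\nabla_\perp v|^2+(V+V_1-\Phi^\sharp(r))v^2\rangle$. By the probability estimate and (10) with $\epsilon=1$, some $r_*\in[\delta_0,R_0]$ satisfies

$$\|1_{D\ge r_*/2+2\delta_1}\hat u(r_*)\|\ge c,\qquad\mathcal K_{r_*}[\hat u(r_*)]+\|\hat u(r_*)\|^2\le C.$$

Multiply $\hat u(r_*)$ by a cutoff in $D$ that rises from $0$ at $r_*/2+\delta_1$ to $1$ at $r_*/2+2\delta_1$. Truncate the product at a large height and normalize it. The result is a bounded function $\chi(\omega,\bar x,X)$ with $\|\chi\|=1$ and $\chi\le C\hat u(r_*)$. On its support the distances to all spectators remain comparable as $r$ decreases from $r_*$. Hence $\mathcal K_r[\chi]\le Cr^{-2}$ for $r\le r_*$.

For $\varepsilon>0$, the function $\hat u+\varepsilon$ is a supersolution of (7) with the potential $V+V_1+|\mu|$. As in Moser's logarithmic estimate [14], test it with $\psi(r)\chi^2/(\hat u+\varepsilon)$, where $\psi\ge0$. Complete the square in $\nabla_\perp$ and use the Schwarz inequality in $\partial_r$. For

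$$y(r)=\exp\Bigl\langle\chi^2\ln\frac{\hat u(r)+\varepsilon}{\hat u(r_*)+\varepsilon}\Bigr\rangle$$

one obtains, in the weak sense on $(0,r_*)$,

$$y''+\frac2ry'\le\bigl(\Phi^\sharp(r)+|\mu|+\mathcal K_r[\chi]\bigr)y\le\bigl((1+\epsilon/2)^2r^{-m}+C_\epsilon r^{-2}\bigr)y.$$

The corresponding equation has the Bessel solution $y_0=r^{-1/2}K_\lambda((1+\epsilon/2)A(r))$, with $\beta^2\lambda^2=C_\epsilon+1/4$. This solution vanishes at the origin. Since $y>0$ and $y(r_*)=1$, the maximum principle gives $y\ge y_0/y_0(r_*)$. Jensen's inequality gives $\|1_{\chi>0}(\hat u(r)+\varepsilon)\|\ge c\,y(r)$. Letting $\varepsilon\to0$ proves (11).

## III. PAIR WAVE FUNCTION AT COMPLEX SEPARATIONS

**Contours.** Let $k$ be large and $\ell=k^{-2/m}$, so that $k\ell=\ell^{-\beta}=k^\alpha$. Put $t_m=\tan(\pi/m)$, so that $t_m^2<0.528$.

Fix a small $\delta$ and a large $M$. Choose a smooth function $\hat h$ that vanishes on $[0,\delta]$, is eventually constant, and satisfies

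$$0\le\hat h'\le1,\qquad\min(s-2\delta,M)\le\hat h(s)\le M+1.$$

In this section constants may depend on $\delta$, $M$ and $\epsilon$. The symbol $o(1)$ refers to $k\to\infty$, uniformly in $L$. Define

$$F=h\,\mathbf n,\qquad h=\ell\,\hat h(d/\ell)\,\chi_L.$$

- For $j=2$, take $\mathbf n=\frac12(\omega,-\omega,0)$. The factor $\chi_L(r)$ is a smooth cutoff, equal to $1$ for $r\le L/4$ and to $0$ for $r\ge L/3$. In this case $\gamma$ stands for $1/2$.
- For $j=1$, take $\mathbf n=\gamma(\mathbf e,0)$ with a fixed unit vector $\mathbf e$, and $\chi_L=1$.

The map $Z\mapsto Z+\zeta F$ moves only the tagged particles. For $j=2$ it sends $r$ to $r+\zeta h$. Let $\Pi$ be the orthogonal projector on the vectors $(\mathbf w,-\mathbf w,0)$ with $\mathbf w\perp\omega$, and set $\Pi=0$ for $j=1$. Then

$$DF^{\,T}p=(\mathbf n\cdot p)\nabla h+\frac hr\Pi p,\qquad J=\det(1+\zeta DF)=(1+\zeta\,\mathbf n\cdot\nabla h)\Bigl(1+\zeta\frac hr\Bigr)^{2j-2}. \tag{12}$$

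On the support of $h$ we have $d\ge\delta\ell$, $h\le d$, and $\nabla h=h'\nabla d+O(\ell)$, where $h'=\hat h'\chi_L\in[0,1]$. For $j=2$ the other images of $y$ are there at least $2r$ from $x$.

Write $V=v_0+W$, with $v_0=r^{-m}$ for $j=2$ and $v_0=0$ for $j=1$. Then (8) gives $|\Pi\nabla d|\le W/(\sqrt2\,V)$. Together with (12) and $|\mathbf n|^2\le1/2$, this yields $\|DF\|^2\le\frac32+o(1)$, so that $t_m\|DF\|\le0.9$. Consequently $T=(1+\zeta DF^{\,T})^{-1}$ is bounded, and

$$\operatorname{Re}(T\xi\cdot T\xi)\ge c|\xi|^2\qquad(\xi\text{ real},\ \zeta=it,\ 0\le t\le t_m). \tag{13}$$

**Continuation.** For small real $\zeta$, the function $u_\zeta(Z)=u(Z+\zeta F)$ satisfies

$$\int J\Bigl[\tfrac12T\nabla v\cdot T\nabla u_\zeta+\bigl(U(Z+\zeta F)-\mu\bigr)v\,u_\zeta\Bigr]=0,\qquad\partial_\zeta u_\zeta=F\cdot T\nabla u_\zeta. \tag{14}$$

Thus $J^{1/2}u_\zeta$ is the ground state of a unitarily transformed operator $H_\zeta$. Since $V$ is bounded where $h\ne0$, (9) and (13) show that the forms of $H_\zeta$ are closed and sectorial on a fixed domain. They are holomorphic in a simply connected neighbourhood of $[0,it_m]$. So $H_\zeta$ is an analytic family of type (B) [15].

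For each finite system the resolvent belongs to a Schatten class. Its regularized determinant is holomorphic in $\zeta$ and constant for real $\zeta$, hence constant everywhere. Therefore $\mu$ remains an algebraically simple eigenvalue. As $H_\zeta$ is complex symmetric, the normalization $\int Ju_\zeta^2=1$ continues $u_\zeta$ holomorphically in the form domain. Equations (14) persist, and $u_\zeta=u$ wherever $h=0$.

Now put

$$\eta=th,\qquad z=\max(d,\delta\ell)+i\eta,\qquad\Theta=\operatorname{Re}A(z)+\Xi,\qquad\varphi=e^\Theta u_{it},\qquad\mathcal N(t)=\int|\varphi|^2.$$

The rest of this section proves

$$\ln\mathcal N(t_m)\le o(k^\alpha). \tag{15}$$

At $t=0$ the same bound follows from (10), since $\mathcal N(0)\le C_\epsilon e^{2\epsilon A(\delta\ell)}$ for every $\epsilon$.

**The potential on the contour.** On the support of $h$ write

$$s=\eta/d=\tan\theta,\qquad z^{-m/2}=b-ia.$$

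Here $\theta\le\pi/m$, so $a,b\ge0$. The derivatives of $\operatorname{Re}A$ with respect to $d$ and $\eta$ are $-b$ and $-a$. Let

$$\kappa=2+\frac{s^2}{2(1-s^2)}\frac WV\quad(j=2),\qquad\kappa=2\quad(j=1).$$

Then $\kappa\le2.56$. I claim that $V_\eta=V(Z+i\eta\mathbf n)$ satisfies

$$\operatorname{Re}V_\eta\ge\frac\kappa2\,b^2-a^2. \tag{16}$$

This inequality is what prevents larger clusters from dominating.

Introduce $c_m(s)=\operatorname{Re}(1+is)^{-m}=\cos^m\theta\cos m\theta$. Its $\theta$-derivative is $-m\cos^{m-1}\theta\,\sin(m+1)\theta$. So it decreases up to $\theta=\pi/(m+1)$ and then increases up to $\pi/m$.

Let $\theta'=\arctan\gamma s$. This is a convex function of $\theta$. Evaluating it at $\pi/5$ and $\pi/8$ gives $\theta'\le5\theta/9$ for $\gamma=1/2$, and $\theta'\le0.73\,\theta$ for $\gamma=1/\sqrt2$, $m\ge8$. In both cases $\theta'\le\pi/(m+2)$.

Each separation contributing to $W$ acquires an imaginary part of length $s_ar_a$ with $s_a\le\gamma s$. Let $\psi$ be the argument of its complex square, so that $|\psi|\le2\arctan s_a$. Its contribution to $\operatorname{Re}V_\eta$ is

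$$r_a^{-m}(1-s_a^2)^{-m/2}\cos^{m/2}\psi\,\cos(m\psi/2).$$

This decreases in $|\psi|$ up to $2\pi/(m+2)$. It is therefore at least $r_a^{-m}c_m(s_a)\ge r_a^{-m}c_m(\gamma s)$.

Put $Y(v)=v\,c_m(\eta v^{1/m})$. We have shown $\operatorname{Re}V_\eta\ge Y(v_0)+Wc_m(\gamma s)$, while $b^2-a^2=Y(V)$. For $\gamma=1/2$, (16) thus follows from

$$c_m(s/2)-\frac{Y(V)-Y(v_0)}W\ge e(\theta):=\frac{\sin^2\theta\,\cos^m\theta\,\cos^2(m\theta/2)}{4\cos2\theta}. \tag{17}$$

*Case $\theta\le\pi/(m+1)$.* Monotonicity gives $Y(V)-Y(v_0)\le Wc_m(s)$. Put $\vartheta=(m+1)\theta\le\pi$. By concavity of the sine,

$$c_m(s/2)-c_m(s)\ge\frac{2m}{m+1}\cos^{m-1}\theta\,\sin\frac{7\vartheta}9\sin\frac{2\vartheta}9\ge0.08\,m(m+1)\,\theta^2\cos^m\theta\ge e(\theta).$$

*Case $\theta>\pi/(m+1)$.* Consider the part of $[v_0,V]$ where $\arctan(\eta v^{1/m})\le\pi/(m+1)$. There, as in the first case, the mean slope of $Y$ is at most $-\cos^{m+1}(\pi/(m+1))$. On the remaining part,

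$$Y'=\operatorname{Re}(1+i\eta v^{1/m})^{-m-1}\le-\cos^{m+2}(\pi/m).$$

Both bounds are at most $-\cos^7(\pi/5)<-0.22$. Moreover $c_m(s/2)\ge-\sin(\pi/18)>-0.174$, and $e(\theta)\le0.28\sin^2(\pi/12)<0.02$. This proves (17).

For $j=1$ and $\gamma=1/\sqrt2$, we need only $c_m(\gamma s)\ge c_m(s)$. In the first case this is monotonicity. In the second case $c_m(s)\le-\cos^m(\pi/m)$, whereas for $m\ge8$

$$c_m(\gamma s)\ge c_m(\gamma t_m)\ge-|\cos0.73\pi|\,e^{mt_m^2/4}\cos^m(\pi/m)\ge-0.94\cos^m(\pi/m).$$

This completes the proof of (16).

**Growth along the contours.** Where $\varphi\ne0$, define real vectors $\xi_1,\xi_2,p,q$ and a scalar $\sigma$ by

$$\nabla\varphi=(\xi_1+i\xi_2)\varphi,\qquad T(\xi_2+i\nabla\Theta)=p+iq,\qquad\sigma=-\mathbf n\cdot p.$$

Note that $\nabla\varphi=0$ almost everywhere on $\{\varphi=0\}$. We have $\partial_t\Theta=-ha$ and $T^TF=h\mathbf n/(1+it\,\mathbf n\cdot\nabla h)$. The second equation (14) then gives

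$$\tfrac12\mathcal N'=\int h(\sigma-a)|\varphi|^2-\tfrac12\int\operatorname{Im}(T^TF)\cdot\nabla|\varphi|^2. \tag{18}$$

The last term is $O(\mathcal N)$ after an integration by parts in the tagged variables. It remains to bound the first term by means of the Schrödinger equation.

Put

$$\mathcal H=\tfrac12(|p|^2-|q|^2)+\operatorname{Re}V_\eta,\qquad\mathcal E=|\xi_1|^2+|p|^2+k^2.$$

The definition of $p$ and $q$ gives $q=\nabla\Theta-tDF^{\,T}p$. With $\tau=\eta/r\le s$ and $G=-b+th'(\sigma-a)$, this reads

$$q=G\,\nabla d-\tau\Pi p+o(\sqrt{\mathcal E}).$$

Use $|p|^2\ge2\sigma^2+|\Pi p|^2$ and minimize over $\Pi p$. Since

$$|\nabla d|^2+\frac{\tau^2}{1-\tau^2}|\Pi\nabla d|^2\le\kappa,$$

we obtain $\mathcal H\ge\sigma^2-\frac\kappa2G^2+\operatorname{Re}V_\eta-o(\mathcal E)$. Expanding about $\sigma=a$,

$$\mathcal H\ge\Bigl[a^2-\frac\kappa2b^2+\operatorname{Re}V_\eta\Bigr]+\Lambda(\sigma-a)+\Bigl(1-\frac\kappa2t^2h'^2\Bigr)(\sigma-a)^2-o(\mathcal E),$$

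where $\Lambda=2a+\kappa th'b\ge0$. The bracket is nonnegative by (16), and the coefficient of the square exceeds $0.3$. Hence, for every $\epsilon>0$,

$$\mathcal H\ge(\Lambda+\epsilon k)(\sigma-a)-\epsilon^2k^2-o(\mathcal E). \tag{19}$$

Set $\lambda=h/(\Lambda+\epsilon k)$. By (8), on the support of $h$,

$$\Lambda\le Ck,\qquad|\nabla\Lambda|\le Ck/\ell,\qquad|\nabla h|^2\le Ch/\ell,\qquad|\nabla\ln J|\le C/\ell.$$

Therefore $\lambda\le C\ell/k$ and $|\nabla\lambda|^2/\lambda+\lambda/\ell^2\le Ck^{-\alpha}$.

Insert $v=J^{-1}\lambda e^\Theta\bar\varphi$ into (14) and take the real part. The result is

$$\int\lambda\Bigl(\tfrac12\operatorname{Re}T\xi_1\cdot T\xi_1+\mathcal H\Bigr)|\varphi|^2\le o(1)\int\lambda\mathcal E|\varphi|^2+O(\mathcal N). \tag{20}$$

The right side collects two errors:

- The term $\frac12\bar\varphi\,T(\nabla\lambda-\lambda\nabla\ln J)\cdot T(\nabla\varphi-\varphi\nabla\Theta)$ is bounded by the Schwarz inequality and the estimates just given.
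- The term containing $\mu$ and $\Phi_1$ is at most $C\lambda(1+V_1)|\varphi|^2$ in modulus. It is bounded by (9) applied to $\sqrt\lambda\,\varphi$.

By (13) and $|q|\le0.9|p|+Ck$, the bracket on the left of (20) is at least $c\mathcal E-Ck^2$. Hence $\int\lambda\mathcal E|\varphi|^2\le Ck^\alpha\mathcal N$, and the right side of (20) is $o(k^\alpha)\mathcal N$. Drop the nonnegative $\xi_1$ term and use (19), together with $\epsilon k\lambda\le h\le(M+1)\ell$:

$$\int h(\sigma-a)|\varphi|^2\le\bigl((M+1)\epsilon+o(1)\bigr)k^\alpha\mathcal N.$$

Insert this into (18) and integrate over $0\le t\le t_m$. Since $\epsilon$ is arbitrary, (15) follows.

## IV. LARGE-MOMENTUM CASE

Take $t=t_m$ and $\chi_L=1$, and let

$$I(\delta,M)=k^{-\alpha}\inf_{d>0}\bigl[k\eta+2\operatorname{Re}A(z)\bigr].$$

By scaling, this number does not depend on $k$. In the sector $0\le\arg z\le\pi/m$ we have $\operatorname{Re}A(z)\ge\sin(\pi/m)A(|z|)$, with equality on the upper edge.

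Let $\delta\to0$ and $M\to\infty$. Small values of $d/\ell$ are then excluded by the second term of the infimum, and large values by the first. In between, the contour converges uniformly to the upper edge. Thus

$$\liminf I(\delta,M)\ge\sin\frac\pi m\;\min_{\varrho>0}\,[\varrho+2A(\varrho)]=\Gamma. \tag{21}$$

**Structure factor: upper bound.** In the thermodynamic limit define

$$\mathcal F(\zeta)=4\pi\rho\int_0^\infty e^{-\zeta r-r^2/R^2}g(r)\,r\,dr.$$

This function is bounded and holomorphic for $\operatorname{Re}\zeta\ge0$. Up to a Gaussian in $k$, $S_R(k)-1$ equals $k^{-1}\operatorname{Im}\mathcal F(-ik)$.

Let $f(r)=r^{-1}e^{ikr-r^2/R^2}$. Then $\mathcal F(-ik)$ is the limit of

$$(N-1)\int_{r<L/2}f(r)\,u^2=(N-1)\int_{r<L/2}f(r+\zeta h)\,u_\zeta^2\,J.$$

For small real $\zeta$ the equality is a change of variables. By analyticity it also holds at $\zeta=it_m$. Split the last integral into three regions:

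- The region $d<\delta\ell$ contributes at most $Ce^{-A(\delta\ell)}$, by (10) with $\epsilon=1/2$.
- The region $d\ge\delta\ell$, $r\le L/4$ contributes at most $C\ell^{-1}\mathcal N(t_m)e^{-Ik^\alpha}$.
- The remainder contributes at most $C\ell^{-1}\mathcal N(t_m)e^{-L}$, because of the Gaussian.

Let $L\to\infty$, then $k\to\infty$, and finally $\delta\to0$, $M\to\infty$. By (15) and (21),

$$|\mathcal F(\pm ik)|\le\exp[-(\Gamma-o(1))k^\alpha]. \tag{22}$$

This is the upper bound in (5).

**Structure factor: lower bound.** The argument uses the classical Poisson inequality for bounded holomorphic functions in a half-plane [16]:

$$\ln|\mathcal F(K)|\le\int\frac{\ln|\mathcal F(iKy)|}{\pi(1+y^2)}\,dy. \tag{23}$$

By (11) and Laplace's method,

$$\ln\mathcal F(K)\ge-(2^{2/m}/\alpha+o(1))K^\alpha.$$

The Poisson average of $\Gamma|y|^\alpha$ is $\Gamma/\sin(\pi/m)$, which is exactly $2^{2/m}/\alpha$. So (22) and (23) are compatible only if

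$$K^{-\alpha}\ln|\mathcal F(iKy)|\to-\Gamma|y|^\alpha\quad\text{in measure on bounded intervals.} \tag{24}$$

By (22), the function $re^{-r^2/R^2}g(r)$, extended by zero to $r<0$, is smooth with all derivatives in $L^2$. Each derivative vanishes at the origin, and its even and odd parts have equal norms. For odd $n$ this means

$$\int_0^\infty k^n\operatorname{Im}\mathcal F(-ik)\,dk=0,\qquad\int_0^\infty k^{2n}(\operatorname{Im}\mathcal F)^2dk=\frac12\int_0^\infty k^{2n}|\mathcal F|^2dk. \tag{25}$$

Choose $n=\alpha\Gamma K^\alpha+O(1)$, and put $Q=K^ne^{-\Gamma K^\alpha}$. The function $k^ne^{-\Gamma k^\alpha}$ then has a strict maximum, on the exponential scale, at $k=K$.

By (24), the second integral in (25) is at least $Q^2e^{-o(K^\alpha)}$. By (22), $\sup_kk^n|\mathcal F|\le Qe^{o(K^\alpha)}$. Hence

$$\int_0^\infty k^n|\operatorname{Im}\mathcal F|\,dk\ge Qe^{-o(K^\alpha)}.$$

By the first identity in (25), the positive and negative parts of $\operatorname{Im}\mathcal F$ each carry half of this integral. By (22), the region $|k/K-1|>\epsilon$ contributes exponentially less. So each of $\pm\operatorname{Im}\mathcal F$ reaches

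$$\exp\bigl[-(\Gamma+O(\epsilon)+o(1))K^\alpha\bigr]$$

within $|k/K-1|\le\epsilon$. Since $\epsilon$ is arbitrary, (5) is proved.

**Momentum distribution: upper bound.** Take $j=1$. Let $v$ contain only $x$-momenta with $|p|\le2K$ and $p\cdot\mathbf e\le-(1-\epsilon)K$. Set $k=2\gamma(1-\epsilon)K$.

The holomorphic extension of $\bar v$ at $x+i\gamma\eta\mathbf e$ equals $e^{-k\eta/2}v_\eta$. Here $\|v_\eta\|\le\|v\|$ and $\|\partial_\eta v_\eta\|\le2K\|v\|$. The one-dimensional Sobolev inequality gives

$$\int\sup_{0\le\eta\le1}|v_\eta|^2\le(1+4K)\|v\|^2.$$

Deforming the contour as above, we find

$$\Bigl|\int\bar v\,u\Bigr|^2\le CK\,\|v\|^2\,\mathcal N(t_m)\,e^{-Ik^\alpha}.$$

Finitely many directions $\mathbf e$ cover the shell $K\le|p|\le2K$. Summing over dyadic shells and using (15) and (21) gives the upper bound in (6). The bound is uniform in $L$, so all moments of $\nu$ converge in the thermodynamic limit.

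**Momentum distribution: lower bound.** Suppose that $\nu(|p|>K)\le Ce^{-2BK^\alpha}$. We must show $B\le\sin(\pi/m)/\alpha=2^{\alpha-1}\Gamma$. Below, $B$ may be decreased by an arbitrarily small amount at each step. The assumption gives

$$\langle|p|^{2n}\rangle^{1/2}\le C\,n!^{1/\alpha}(\alpha B)^{-n/\alpha}.$$

Consider the function

$$f_L(r)=\psi(r)\,1_{\operatorname{dist}(y,X)\ge\delta_1/2}\;\hat u(y+r\omega,y,X),$$

with values in the $L^2$ space of $(\omega,y,X)$. The cutoff $\psi$ equals $1$ near $0$, vanishes for $r\ge\delta_1/4$, and has Gevrey index strictly between $1$ and $1/\alpha$.

On the support of $f_L$, $y$ is the nearest neighbour of $x$. By symmetry, this region carries at most a fraction $1/(N-1)$ of $\|\nabla_x^n\Psi_N\|^2=\langle|p|^{2n}\rangle$. That factor cancels the volume factor in $\hat u$. Leibniz's rule and Hardy's inequality $\|f\|\le2\|rf'\|$ then give

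$$\limsup_L\|f_L^{(n)}\|_{L^2(0,\infty)}\le C\,n!^{1/\alpha}(\alpha B)^{-n/\alpha}.$$

By (10), all derivatives of $f_L$ vanish at the origin. Its Laplace transform $\tilde f_L$ can therefore be integrated by parts $n$ times. Optimizing over $n$ gives

$$\limsup_L\|\tilde f_L(1+iy)\|\le Ce^{-B|y|^\alpha}.$$

Apply Poisson's inequality to the subharmonic function $\ln\|\tilde f_L\|$, and then Fatou's lemma:

$$\limsup_L\|\tilde f_L(1+\zeta)\|\le C\exp\Bigl[-\frac{B\operatorname{Re}\zeta^\alpha}{\sin(\pi/m)}\Bigr],\qquad\operatorname{Re}\zeta>0.$$

On the line $\operatorname{Re}\zeta=K$ we have $\operatorname{Re}\zeta^\alpha\ge\max(K^\alpha,c|\zeta|^\alpha)$, and $\|\tilde f_L\|\le C|\zeta|^{-2}$ uniformly in $L$. Plancherel's theorem yields

$$\limsup_L\int_0^\infty e^{-2(K+1)r}\|f_L(r)\|^2dr\le C\exp\Bigl[-\frac{2BK^\alpha}{\sin(\pi/m)}\Bigr].$$

By (11) and Laplace's method, the left side is at least $\exp[-(2/\alpha+o(1))K^\alpha]$. Hence $B\le\sin(\pi/m)/\alpha$, which completes the proof of (6).

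## V. CONCLUSION

The zero-density relation $g=\varphi_0^2$ of Ref. [2] has been shown to give the exact large-momentum decay rate of the structure factor at every density. The rate does not depend on the attractive part of the potential, on the presence of a condensate, or on whether the system is liquid or solid.

For the Lennard-Jones potential, in the units of (2), $S_R(k)-1$ changes sign in every sufficiently distant interval $[K,(1+\epsilon_0)K]$. Its amplitude is $\exp[-(\Gamma+o(1))k^{5/6}]$ with $\Gamma\approx0.349$. The momentum distribution decays on the same scale. Its rate in the sense of (6) lies between $0.465$ and the two-body value, approximately $0.621$. In particular, it has neither a power-law nor an exponential tail.

The treatment is limited to zero temperature and $m\ge5$, and it does not determine the prefactor or the phase of the oscillations. For the momentum distribution the exponent is exact, but the constant is fixed only within a factor $2^{\alpha/2}$ for $m\ge8$, and $2^\alpha$ otherwise. Whether it also equals its two-body value remains open.
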